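\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbb{I}\{#1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\Sell}{\mathrm{Sell}}
\newcommand{\Buy}{\mathrm{Buy}}

\title{Market Making without Offloading:\\ Optimal Adversarial Regret under a Position Limit}
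\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a market maker that posts bid and ask prices to takers with private valuations and keeps what it trades, subject to a hard limit $Q$ on its position. It learns only whether each taker accepts the bid or the ask. Takers ask for at most $Q$ units each and $T$ units in total, and the position is cleared at market prices on at most $D$ dates. Making no assumption on valuations or market prices, we prove that the minimax regret against the best fixed bid/ask pair is
\[
\min\bigl\{T,\ Q^{1/3}T^{2/3}+QD\bigr\}
\]
up to logarithmic factors, and that it is attained in polynomial time. The problem of clearing positions at a later time was raised by \citet{cesa2025market}, whose maker offloads after every trade and provably cannot learn without distributional assumptions. Our result shows that holding inventory removes the need for those assumptions and preserves the exponent $2/3$. The main difficulty is that the profit of a bid/ask pair is not a sum of per-round rewards, and changing quotes can destroy round trips in progress. We overcome it with probes that vary the two quotes at different speeds, whose cost we control through a submodularity property of inventory. We also show that no algorithm can compete with quotes that depend on the position.
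\end{abstract}

\noindent\textbf{Keywords:} Regret minimization, online learning, market making, inventory, switching costs.

\section{Introduction}

A market maker offers to buy an asset at one price (the \emph{bid}) and to sell it at a higher one (the \emph{ask}). It earns the spread when it manages to do both. Sellers and buyers do not arrive together, so in the meantime the maker carries a position, whose size is capped by its capital or by its risk limits. Quoting under such a cap is the classical problem of the dealer \citep{amihud1980}. It is usually solved under a known stochastic model of the order flow.

\citet{cesa2025market} formulated market making with private valuations as a regret minimization problem. Their maker never carries a position: each trade is immediately offloaded at the market price. They show that the optimal regret is of order $T^{2/3}$ if valuations have Lipschitz distributions, or if the environment is i.i.d.\ with valuations independent of market prices. Without such assumptions, they show that adverse selection makes the regret linear. They leave open what happens when positions can be cleared later, and note that this variant is closer to adversarial bandits with knapsacks, where sublinear regret is impossible.

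We show that this variant is learnable, against \emph{every} sequence of valuations and market prices, at the rate $T^{2/3}$. The economic reason is that a maker who keeps its inventory is paid for round trips. One more purchase never reduces their number, however well informed the seller was. Adverse selection can hurt the maker only on the dates when it must clear.

Reaching the optimal rate is harder than reaching a sublinear one. With immediate offloading, the utility splits into a bid term and an ask term, and each can be learned by a one-dimensional bandit algorithm. With inventory, the value of a purchase depends on future asks and on arbitrarily distant takers. The problem becomes two-dimensional and has unbounded memory.

\subsection{Related works}

\paragraph{Online market making.}
\citet{abernethy2013} compete with a finite family of spread-based strategies under full information and bounded price moves. In the offloading model, \citet{maran2026value} and \citet{vischi2026} study a richer feedback that comes from the order book. The latter also show that fully adversarial instances remain unlearnable under full feedback. The closest model with inventory is that of \citet{maran2026inventory}. For i.i.d.\ valuations and two-bit feedback, they obtain regret $\tO(T^{2/3})$ with positions of size $\tO(T^{2/3})$. Their benchmark only has to balance purchases and sales in expectation, and they prove that it cannot be approached with bounded positions. Our benchmark obeys the same limit as the learner, so the two bounds are not formally comparable. Ours holds for adversarial valuations and for any prescribed limit, including $Q=1$.

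\paragraph{Pricing and bilateral trade.}
The rate $T^{2/3}$ for posting one price is due to \citet{kleinberg2003}. In bilateral trade, a broker posts two prices to a seller and a buyer who arrive together, so there is no state. Following work on learning multivariate distribution functions from one-bit queries \citep{castiglioni2026sample}, the rate $\tO(T^{2/3})$ for the broker's profit was recently obtained by \citet{castiglioni2026optimal} for i.i.d.\ valuations and by \citet{brustle2026} for adversarial ones. We share two ideas with these works. One is to reconstruct a two-dimensional distribution function from dyadic differences at near-optimal prices. The other, found in \citet{brustle2026}, is to plan these queries for a reference distribution, using an auxiliary measure similar to our weight $\rho$, and to handle the adversary by a minimax argument. Minimax arguments of this kind go back to exploration by optimization \citep{lattimore2020,foster2022}. In bilateral trade, a query takes one round and has no effect on later rounds. Neither is true here.

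\paragraph{Knapsacks, states, and switching costs.}
Adversarial bandits with knapsacks admit only competitive ratios \citep{immorlica2022}. When the effect of the state is bounded, stateful problems can instead be reduced to bandits with switching costs \citep{arora2012,emek2020}. Such costs worsen the regret exponent in general \citep{dekel2014}. Applied to a grid of bid/ask pairs, this reduction gives only $Q^{1/5}T^{4/5}$ in our setting. \citet{koren2017} retain the rate $T^{2/3}$ for a single price when the cost of a switch is the distance moved. Our action space has two dimensions, and an arbitrarily small move can change the outcome of $Q$ trades.

\subsection{Our contributions}

Table~\ref{tab:results} collects the rates. None of them assumes anything about valuations or market prices.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\toprule
Setting & Minimax regret & \\
\midrule
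Offloading after every trade & $T$ & \citet{cesa2025market}\\
Clearing only at the end & $Q^{1/3}T^{2/3}$ & Theorems~\ref{t:upper} and~\ref{t:lower}\\
Clearing on $D$ dates & $\min\{T,\,Q^{1/3}T^{2/3}+QD\}$ & Theorems~\ref{t:upper} and~\ref{t:lower}\\
Position-dependent benchmark & $T$ & Theorem~\ref{t:skew}\\
\bottomrule
\end{tabular}
\caption{Adversarial market making with total volume $T$ and position limit $Q$, up to logarithmic factors.}
\label{tab:results}
\end{table}

\begin{enumerate}[noitemsep]
\item Our main result is a polynomial-time algorithm with regret $\tO(Q^{1/3}T^{2/3})+\cO(QD)$ under the two-bit feedback of \citet{cesa2025market} (Theorem~\ref{t:upper}). If the maker sees only its executed trades, a variant has regret $\tO(Q^{1/4}T^{3/4}+QD)$ (Proposition~\ref{p:executed}).
\item We prove a lower bound that matches Theorem~\ref{t:upper} in $T$, $Q$, and $D$ simultaneously (Theorem~\ref{t:lower}). Only the factor $Q^{1/3}$ uses takers who ask for more than one unit.
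\item We show that the regret becomes linear as soon as the benchmark may lower its ask when its position is positive (Theorem~\ref{t:skew}).
\end{enumerate}

\section{Setting}\label{s:setting}

Fix integers $1\le Q\le T$ and $D\ge1$. The maker knows $Q$ and $T$, and chooses quotes in $\cU\ceq\{(b,a)\in[0,1]^2: b\le a\}$. An \emph{instance} consists of:
\begin{itemize}[noitemsep]
\item a sequence of takers, with valuations $V_t\in[0,1]$ and sizes $S_t\in\{1,\dots,Q\}$ such that $\sum_t S_t\le T$;
\item at most $D$ clearing dates, including the last round, with their market prices $M_t\in[0,1]$.
\end{itemize}
The instance is arbitrary, unknown to the maker, and fixed before the interaction. The maker starts with no cash and position $q=0$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Trading protocol: Online market making with inventory}\\[2pt]
For $t=1,2,\dots$
\begin{enumerate}[noitemsep,topsep=2pt]
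\item A taker with private valuation $V_t$ requests quotes for $S_t$ units.
\item The maker posts $(B_t,A_t)\in\cU$ and observes $\one{B_t\ge V_t}$ and $\one{A_t<V_t}$.
\item If $B_t\ge V_t$, the maker buys $\min\{S_t,Q-q\}$ units at price $B_t$.\\
If $A_t<V_t$, the maker sells $\min\{S_t,Q+q\}$ units at price $A_t$.\\
The position $q$ is updated accordingly.
\item If $t$ is a clearing date, $M_t$ is revealed, the maker receives $qM_t$, and $q$ is reset to $0$.
\end{enumerate}
\end{minipage}}
\end{center}

The taker's response is observed even when the limit prevents the trade. Let $U$ be the maker's final cash, and let $U(b,a)$ be the final cash of a maker that always posts $(b,a)$ under the same protocol. The regret is
\[
R_T\ceq\sup_{(b,a)\in\cU}U(b,a)-\E[U],
\]
where the expectation is over the maker's randomization. Each pair $(b,a)$ is evaluated along its own position path, so this is a policy regret. Each traded unit gains or loses at most $1$ against the next clearing price, hence $R_T\le 2T$. Upper bounds extend to random instances by conditioning.

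With unit sizes and clearing in every round, this is the protocol of \citet{cesa2025market}. With $D=1$, the maker keeps its inventory until the end.

\section{\texorpdfstring{$T^{2/3}$}{T 2/3} Upper Bound (adv)}\label{s:upper}

We discretize prices with step $1/K$, where $K\approx(T/Q)^{1/3}$. We group takers into \emph{slots} of about $Q$ units and slots into \emph{blocks} of $K$ slots. The position at the start of a block affects its profit by $\cO(Q)$, which is of the same order as the discretization error of the block. We can therefore treat blocks as rounds.

There are, however, only about $K^2$ blocks, and about as many bid/ask pairs. To reach the optimal rate, each block must provide an estimate of polylogarithmic variance for the profit of \emph{every} promising pair. This forces the maker to change quotes up to $K$ times in a block, while the whole block can afford the worst-case cost of only polylogarithmically many changes. Lemma~\ref{l:block} constructs a randomized quoting plan that meets both requirements. The algorithm feeds the resulting estimates to exponential weights.

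\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1: Two-speed probing}\\[2pt]
Input: a grid $\cG$ of bid/ask pairs with step $1/K$, and a learning rate $\eta$.\\
For each block $i=1,2,\dots$
\begin{enumerate}[noitemsep,topsep=2pt]
\item Let $p_i(u)\propto\exp\bigl(\eta\sum_{j<i}\hr_j(u)\bigr)$ for $u\in\cG$.
\item Compute the quoting plan of Lemma~\ref{l:block} for $p_i$, and follow it during the block.
\item Use the feedback to compute the plan's estimates $\hr_i(u)$ for all $u\in\cG$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{t:upper}
There is an absolute constant $c$ such that, for all $1\le Q\le T$, Algorithm~1 with suitable $K$ and $\eta$ runs in time polynomial in $T$ and satisfies, on every instance with at most $D$ clearing dates,
\[
R_T\le c\,\Bigl(Q^{1/3}T^{2/3}\log^4\frac{2T}{Q}+QD\Bigr).
\]
\end{theorem}

\begin{proofsketch}
Up to boundary terms, a fixed pair earns $(a-b)N(b,a)$, where $N$ counts its round trips. This count is the value of a minimum cut, and hence a submodular function of the takers' responses (Lemma~\ref{l:cut}). We use submodularity twice. Across prices, it says that $N$ is the distribution function of a nonnegative measure on the plane. Across time, it says that randomizing the quotes, with any dependence between rounds, completes on average at least as many round trips as a suitable random \emph{constant} pair with the same marginals.

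We estimate the mass of a rectangle of prices by a \emph{probe}. The maker stays at one corner and, on a random fraction of the block, visits all four. The quote on the short side of the rectangle is redrawn quickly, which cancels the fluctuations of the order flow. The quote on the long side is redrawn slowly, which limits the number of units traded at needlessly bad prices. Long round trips are captured by telescoping over time scales. The rectangle has a weight $\rho$, which combines its mass and its area. In normalized units, a probe that costs $\cO(1/K)$ has second moment $\tO(\rho)$ (Lemmas~\ref{l:estimate}--\ref{l:cheap}).

The weights of all dyadic rectangles have a polylogarithmic sum, once they are scaled by the spread. Moreover, the count of each near-optimal pair is tightly bounded from above by a combination of $\cO(\log^2K)$ probes anchored at near-optimal pairs (Lemma~\ref{l:stokes}). Running one probe per block, chosen with probability proportional to its weight, thus gives the required estimates. This plan depends on the unknown order flow. Its performance is bounded by an affine function of polynomially many statistics of the flow, so a minimax argument yields a mixture of plans that works for all flows (Lemma~\ref{l:block}). The full proof is in Appendix~\ref{a:upper}.
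\end{proofsketch}

The algorithm uses the responses of takers that it could not serve. If these are hidden, the problem is still learnable without assumptions. The following bound is proved in Appendix~\ref{a:executed}. We do not claim that it is tight.

\begin{proposition}\label{p:executed}
Suppose that, in place of the two bits, the maker observes only its executed trades. Then a polynomial-time algorithm has regret $\tO(Q^{1/4}T^{3/4}+QD)$ on every instance.
\end{proposition}

\section{\texorpdfstring{$T^{2/3}$}{T 2/3} Lower Bound}\label{s:lower}

The lower bound for the offloading model does not transfer directly. A maker at its lower limit cannot sell, so it can use its ask as a free second query on the taker's valuation. With two nearby queries, a perturbation of size $\e$ yields information of order $\e$ per round, rather than $\e^2$. A hard instance must prevent this.

\begin{theorem}\label{t:lower}
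There is an absolute constant $c>0$ such that, for all $T\ge5$, $1\le Q\le T$, $D\ge1$, and every (possibly randomized) algorithm, some instance satisfies
\[
R_T\ge c\min\bigl\{T,\ Q^{1/3}T^{2/3}+QD\bigr\}.
\]
Moreover, some instance with unit sizes satisfies $R_T\ge c\min\{T,\,T^{2/3}+QD\}$.
\end{theorem}

\begin{proofsketch}
As in \citet{kleinberg2003}, we hide a small spike in a flat revenue curve. Sellers arrive in pairs, and the second seller is drawn from the perturbed distribution only if the first has valuation $0$. In that case the maker has just accepted a purchase and is away from its lower limit, so an informative ask is executed at a loss. Takers of size about $Q$ reduce the number of samples to $T/Q$ and multiply the stakes by $Q$. The term $QD$ comes from repeating the adverse-selection construction of \citet{cesa2025market} before each clearing date. The full proof is in Appendix~\ref{a:lower}.
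\end{proofsketch}

\section{Unlearnability of Position-Dependent Quotes}\label{s:skew}

Classical dealer models recommend lowering the quotes when the position is large. It is natural to ask whether Theorem~\ref{t:upper} extends to such benchmarks. It fails already for a very simple one. Call a strategy \emph{skewed} if it posts a constant bid, one ask when $q\le0$, and a lower ask when $q>0$.

\begin{theorem}\label{t:skew}
For all $T\ge3$, $Q\ge1$, and every (possibly randomized) algorithm, there is an instance with unit sizes and $D=1$ on which some skewed strategy earns at least $\E[U]+\frac19\lfloor T/3\rfloor$.
\end{theorem}

\begin{proofsketch}
A first taker has one of two valuations, so close together that the algorithm almost never separates them. This valuation determines how much the next taker is willing to pay. A strategy whose bid separates the two values stores the answer in its position, and charges the next taker accordingly. The full proof is in Appendix~\ref{a:skew}.
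\end{proofsketch}

\section{Conclusions and Future Directions}

We determined, up to logarithmic factors, the minimax regret of adversarial market making under a position limit. For a fixed limit, the rate is that of posting a single price, although the problem has two coupled prices and unbounded memory. Each forced clearing costs an additional $\Theta(Q)$ in the worst case, which accounts for the impossibility result under immediate offloading.

Two quantitative questions remain. If all takers have unit size, our bounds are tight in $T$ for each fixed $Q$, but they leave a gap of $Q^{1/3}$. If only executed trades are observed, the optimal exponent lies between $2/3$ and $3/4$. It would also be interesting to know whether smoothness makes position-dependent quotes learnable with a regret polynomial in $Q$.

\begin{thebibliography}{99}\small
\bibitem[Abernethy and Kale(2013)]{abernethy2013}
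J.~Abernethy and S.~Kale. Adaptive market making via online learning. In \emph{NeurIPS}, 2013.

\bibitem[Amihud and Mendelson(1980)]{amihud1980}
Y.~Amihud and H.~Mendelson. Dealership market: Market-making with inventory. \emph{Journal of Financial Economics}, 8(1):31--53, 1980.

\bibitem[Arora et~al.(2012)]{arora2012}
R.~Arora, O.~Dekel, and A.~Tewari. Online bandit learning against an adaptive adversary: From regret to policy regret. In \emph{ICML}, 2012.

\bibitem[Br\"ustle et~al.(2026)]{brustle2026}
J.~Br\"ustle, S.~Di~Gregorio, F.~Fusco, and S.~Leonardi. Regret bounds for profit maximization in bilateral trade: Learning the best posted-price mechanism. arXiv:2611.08173, 2026.

\bibitem[Castiglioni et~al.(2026a)]{castiglioni2026sample}
M.~Castiglioni, A.~Lunghi, and A.~Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026a.

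\bibitem[Castiglioni et~al.(2026b)]{castiglioni2026optimal}
M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026b.

\bibitem[Cesa-Bianchi et~al.(2025)]{cesa2025market}
N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, L.~Foscari, and V.~Pathak. Market making without regret. In \emph{COLT}, 2025. arXiv:2411.13993.

\bibitem[Dekel et~al.(2014)]{dekel2014}
O.~Dekel, J.~Ding, T.~Koren, and Y.~Peres. Bandits with switching costs: $T^{2/3}$ regret. In \emph{STOC}, 2014.

\bibitem[Emek et~al.(2020)]{emek2020}
Y.~Emek, R.~Lavi, R.~Niazadeh, and Y.~Shi. Stateful posted pricing with vanishing regret via dynamic deterministic Markov decision processes. arXiv:2005.01869, 2020.

\bibitem[Foster et~al.(2022)]{foster2022}
D.~J. Foster, A.~Rakhlin, A.~Sekhari, and K.~Sridharan. On the complexity of adversarial decision making. In \emph{NeurIPS}, 2022.

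\bibitem[Immorlica et~al.(2022)]{immorlica2022}
N.~Immorlica, K.~A. Sankararaman, R.~Schapire, and A.~Slivkins. Adversarial bandits with knapsacks. \emph{Journal of the ACM}, 69(6), 2022.

\bibitem[Kleinberg and Leighton(2003)]{kleinberg2003}
R.~Kleinberg and T.~Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.

\bibitem[Koren et~al.(2017)]{koren2017}
T.~Koren, R.~Livni, and Y.~Mansour. Bandits with movement costs and adaptive pricing. In \emph{COLT}, 2017.

\bibitem[Lattimore and Szepesv\'ari(2020)]{lattimore2020}
T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. In \emph{COLT}, 2020.

\bibitem[Lov\'asz(1983)]{lovasz1983}
L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem[Maran and Restelli(2026)]{maran2026value}
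D.~Maran and M.~Restelli. Online market making and the value of observing the order book. arXiv:2605.19584, 2026.

\bibitem[Maran et~al.(2026)]{maran2026inventory}
D.~Maran, M.~Restelli, and F.~E. Stradi. No-regret revenue maximization in sequential market making under inventory constraints. arXiv:2610.24562, 2026.

\bibitem[Vischi et~al.(2026)]{vischi2026}
M.~E. Vischi, F.~E. Stradi, and A.~Marchesi. Optimal regret for online market making with limit order book. arXiv:2610.09691, 2026.

\bibitem[Zinkevich(2003)]{zinkevich2003}
M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Notation}

\begin{center}
\begin{tabular}{ll}
\toprule
$T,\ Q,\ D$ & Total volume, position limit, number of clearing dates\\
$C=2Q$ & Width of the range of positions\\
$K=2^L$ & Number of grid prices, and number of slots in a block\\
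$N_W(b,a)$ & Round trips of the pair $(b,a)$ in the window $W$\\
$\Phi,\ F_h$ & Normalized counts of valuations, and of round trips at time scale $h$\\
$r(b,a)$ & Normalized profit of $(b,a)$ in a block\\
$[b,b';a,a']_f$ & Mixed difference of the function $f$\\
$\cP$ & Polytope containing the profiles of all blocks\\
$\cB,\ \rho(\cB)$ & A box of prices and its weight\\
$Z_e,\ v_e,\ g_e$ & Output of probe $e$, and bounds on its second moment and its profit\\
\bottomrule
\end{tabular}
\end{center}
Throughout, $\cO(\cdot)$ hides only absolute constants.

\section{Missing Details in the Proof of Theorem~\ref{t:upper}}\label{a:upper}

We view a taker of size $S_t$ as $S_t$ consecutive unit \emph{orders} with the same valuation, facing the same quotes. In this appendix we set $C\ceq2Q$ and shift positions so that they range over $\{0,\dots,C\}$.

\subsection{Counting round trips}

\begin{lemma}\label{l:stable}
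Two makers process the same orders without clearing, starting from arbitrary positions. Suppose they receive the same response from all orders except $m$, and that each of these $m$ orders rejects both quotes of one of the makers. Then the makers' changes of position differ on at most $C+2m$ orders.
\end{lemma}

\begin{proof}
The distance between the two positions is initially at most $C$, and each exceptional order increases it by at most $1$. On any other order, the changes differ only if exactly one maker is blocked by its limit. The distance then decreases by $1$. This can happen at most $C+m$ times.
\end{proof}

Fix a sequence of quotes, and let $U^\circ$ be the final cash it produces when no clearing ever takes place. Remove the clearing dates one at a time, starting from the last. Each removal deletes a payment of at most $Q$ and, by Lemma~\ref{l:stable}, changes at most $C$ later trades. Hence
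\begin{equation}\label{e:clearing}
|U-U^\circ|\le3QD.
\end{equation}
The quotes of our algorithm depend neither on its position nor on market prices. We may therefore ignore clearing in the rest of this appendix, at a cost of $6QD$ in the regret.

Consider orders $1,\dots,m$. Let $X$ be the set of those that accept the bid and $Y$ the set of those that accept the ask. Let $N(X,Y)$ be the number of units sold by a maker that starts from position $0$.

\begin{lemma}\label{l:cut}
We have
\[
N(X,Y)=\min_{\Gamma\subseteq\{1,\dots,m\}}\Bigl(|X\setminus\Gamma|+|Y\cap\Gamma|+C\,\bigl|\{t<m: t\in\Gamma,\ t+1\notin\Gamma\}\bigr|\Bigr).
\]
The right-hand side, defined for arbitrary sets $X$ and $Y$, is a submodular function of $(X,Y^c)$.
\end{lemma}

\begin{proof}
Fix $\Gamma$. At most $|Y\cap\Gamma|$ sales occur in $\Gamma$. In a maximal interval of $\Gamma^c$, the number of sales is at most the number of purchases plus the initial position. That position is $0$ if the interval starts at order $1$, and at most $C$ otherwise. This proves the inequality $\le$.

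For equality, put $t$ outside $\Gamma$ exactly when the first blocked order among $t,\dots,m$ exists and is a blocked sale. Then all orders of $X\setminus\Gamma$ and of $Y\cap\Gamma$ are executed. Each maximal interval of $\Gamma^c$ ends with a blocked sale, hence at position $0$. Unless it starts at order $1$, it is immediately preceded by a blocked purchase, hence it starts at position $C$. All the bounds above are therefore tight.

In the indicator variables of $(X,Y^c,\Gamma)$, the minimized expression is a nonnegative combination of terms $x(1-y)$, so it is submodular. Evaluating it at the union and at the intersection of two minimizers shows that its minimum over $\Gamma$ is submodular as well.
\end{proof}

For a window $W$ of consecutive orders, write $N_W(b,a)$ for this count under the constant quotes $(b,a)$. For any function $f$ of a bid and an ask, define the \emph{bracket}
\[
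[b,b';a,a']_f\ceq f(b',a)-f(b,a)-f(b',a')+f(b,a').
\]
It is antisymmetric and additive in each of the two pairs of prices. Lemma~\ref{l:cut} has the following consequences.
\begin{enumerate}[label=(N\arabic*),noitemsep]
\item Raising the bid or lowering the ask increases $N_W$ by at least $0$ and at most the number of orders whose response changes.
\item If $b\le b'\le a\le a'$, then $[b,b';a,a']_{N_W}\ge0$. This is submodularity.
\item If $W$ is the concatenation of $W'$ and $W''$, then $0\le N_W-N_{W'}-N_{W''}\le C$. Indeed, only one term of the cut links the two parts.
\end{enumerate}

\subsection{Blocks, profiles, and boxes}

Let $K=2^L$ with $L\ge1$. Define
\[
\Pi\ceq\Bigl\{0,\frac1K,\dots,\frac{K-1}K\Bigr\},\qquad \cG\ceq\{(b,a)\in\Pi^2:b<a\}.
\]
We also use a \emph{phantom} bid $-1$ and a phantom ask $2$. They are never posted, and $N_W$ vanishes at both.

\paragraph{Blocks.}
Group consecutive takers into slots, closing a slot as soon as it contains at least $Q$ orders. A slot thus has fewer than $C$ orders. A block consists of $K$ consecutive slots, and the last block is padded with empty slots. There are $n\le T/(QK)+1$ blocks.

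\paragraph{Profiles.}
For $h=0,\dots,L$, split a block into \emph{$h$-windows} of $2^h$ consecutive slots. The \emph{profile} of the block is $\nu=(\Phi,F_0,\dots,F_L)$, where
\[
\Phi(x)\ceq\frac{\#\{\text{orders with valuation}\le x\}}{CK},\qquad
F_h(b,a)\ceq\frac1{CK}\sum_{h\text{-windows }W}N_W(b,a).
\]
Here all prices range over $\Pi\cup\{-1,2\}$, with $b<a$. We set
\[
F\ceq F_L,\qquad G\ceq\sum_{h=0}^LF_h,\qquad r(b,a)\ceq(a-b)F(b,a),
\]
and add a superscript when the profile must be specified. By (N1) and (N2), every profile lies in the polytope $\cP$ defined by these constraints:
\begin{itemize}[noitemsep]
\item all entries lie in $[0,1]$, the function $\Phi$ is nondecreasing, and each $F_h$ vanishes at phantoms;
\item moving one price from $x$ to $x'$ changes $F_h$ by at most $|\Phi(x)-\Phi(x')|$;
\item $[b,b';a,a']_{F_h}\ge0$ whenever $b\le b'<a\le a'$.
\end{itemize}
On $\cP$, the signs of the differences of $\Phi$ and of the brackets of $F_h$ are determined by the order of the prices. Their absolute values are therefore \emph{linear} functions of $\nu$. The \emph{mass} of a rectangle of prices is the bracket of its endpoints, taken in increasing order. Mass is nonnegative, monotone under inclusion, and superadditive over disjoint rectangles.

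\paragraph{Boxes.}
Each dyadic interval of $\Pi$ with at least two points, with lower half $I_1$ and upper half $J_1$, defines a \emph{tile} $I_1\times J_1$. The tiles partition $\cG$. The \emph{width} $\alpha\ceq2|I_1|/K\le1$ of a tile bounds the spread of all its pairs. The widths of all tiles sum to $L$.

In each tile, arrange the bids in a tree. The root is $I_0\ceq I_1\cup\{-1\}$, its only child is $I_1$, and from there intervals are halved until they become singletons. Do the same for the asks, with root $J_0\ceq J_1\cup\{2\}$. The two trees have the same depth, which is between $1$ and $L$. A \emph{box} is a product $I\times J$ of a node from each tree. In a box, every bid is smaller than every ask.

\subsection{Probes}

A \emph{probe} $e$ in a box $I\times J$ is specified by:
\begin{itemize}[noitemsep]
\item an \emph{anchor} $(b,a)\in\cG\cap(I\times J)$, and alternative prices $b'\in I$ and $a'\in J$, possibly phantom;
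\item a rate $\theta\in(0,1]$ and a power of two $\ell\in[1,K]$;
\item a choice of one quote as \emph{fast} and the other as \emph{slow}.
\end{itemize}
We write $[e]_f\ceq[b,b';a,a']_f$. We describe the case in which the ask is fast. In the other case, exchange the roles of the two quotes in the definition and in the next two lemmas.

To run the probe on a block, draw $h$ uniformly from $\{0,\dots,L\}$ and split the block into \emph{cells} of $\max\{2^h,\ell\}$ slots. Each cell is \emph{active} with probability $\theta$. In an inactive cell, post the anchor. In an active cell:
\begin{itemize}[noitemsep]
\item draw one uniform sign $\sigma$ for the whole cell, and select the bid $b'$ if $\sigma=1$ and $b$ otherwise;
\item draw a uniform sign $\tau_W$ for each $h$-window $W$, and select the ask $a$ if $\tau_W=1$ and $a'$ otherwise.
\end{itemize}
All draws are independent given $h$. In the window $W$, post the selected pair $z_W$, with any phantom replaced by the corresponding price of the anchor.

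For $h\ge1$, let $c_W\ceq(N_W-N_{W'}-N_{W''})/C$, where $W'$ and $W''$ are the two $(h-1)$-windows in $W$. For $h=0$, let $c_W\ceq N_W/C$. By (N3), $c_W$ takes values in $[0,1]$. The maker can compute $c_W(z_W)$: it is $0$ if $z_W$ contains a phantom, and otherwise it is determined by the sizes and responses observed in $W$. The output of the probe is
\[
Z_e\ceq\frac{4(L+1)}{\theta K}\sum_{\text{active cells}}\sigma\sum_{W\text{ in the cell}}\tau_W\,c_W(z_W).
\]

\begin{lemma}\label{l:estimate}
On a block with profile $\nu$, we have $\E Z_e=[e]_F$, $|Z_e|\le4(L+1)/\theta$, and
\[
\E Z_e^2\le v_e(\nu)\ceq16(L+1)^2\Bigl(\bigl|[e]_G\bigr|+\frac{1+\ell\,|\Phi(a')-\Phi(a)|}{\theta K}\Bigr).
\]
\end{lemma}

\begin{proof}
There are at most $K$ windows, which gives the bound on $|Z_e|$. With $F_{-1}\ceq0$, the sum of $c_W/K$ over all $h$-windows is $F_h-F_{h-1}$. Therefore
\[
\E[Z_e\mid h]=(L+1)\bigl([e]_{F_h}-[e]_{F_{h-1}}\bigr),
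\]
and averaging over $h$ gives $[e]_F$. The two brackets have the same sign, and both have absolute value at most $\min\{1,|[e]_G|\}$. Hence $\E[Z_e\mid h]^2\le(L+1)^2|[e]_G|$.

Let $Cx_W$ be the number of orders in $W$ whose responses to $a$ and to $a'$ differ, so that $\sum_Wx_W=K|\Phi(a')-\Phi(a)|$. By (N1), moving the ask changes $N_W$ and $N_{W'}+N_{W''}$ in the same direction, each by at most $Cx_W$. It therefore changes $c_W$ by at most $\min\{1,x_W\}$.

Condition on $h$, on a given cell being active, and on its sign $\sigma$. The cell contains $j\le\ell$ windows. The variables $\tau_Wc_W(z_W)$ are independent, lie in $[-1,1]$, and have means of absolute value at most $\min\{1,x_W\}$. The second moment of their sum is thus at most
\[
j+\Bigl(\sum_W\min\{1,x_W\}\Bigr)^2\le j+\ell\sum_Wx_W,
\]
where the sums run over the cell. Given $h$, the cells contribute independently, so
\[
\operatorname{Var}(Z_e\mid h)\le\frac{16(L+1)^2}{\theta^2K^2}\cdot\theta\,\bigl(K+\ell K|\Phi(a')-\Phi(a)|\bigr).
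\]
Adding the squared conditional mean proves the claim.
\end{proof}

We next bound the profit of a probe. Let $\tb$ and $\ta$ be the prices actually posted when $b'$ and $a'$ are selected, and put
\[
\delta_1\ceq|\tb-b|,\quad \delta_2\ceq|\ta-a|,\quad m_1\ceq|\Phi(\tb)-\Phi(b)|,\quad m_2\ceq|\Phi(\ta)-\Phi(a)|.
\]

\begin{lemma}\label{l:cost}
On a block with profile $\nu$, and from any initial position, the expected cash earned by the probe is at least $CK\,g_e(\nu)$, where
\begin{align*}
g_e(\nu)\ceq{}&(1-\theta)\,r(b,a)+\frac\theta2\bigl(r(\tb,a)+r(b,\ta)\bigr)\\
&-\theta\Bigl(\bigl|[b,\tb;a,\ta]_F\bigr|+\delta_2m_1+(\delta_1+\delta_2)\bigl(\tfrac1\ell+3m_2\bigr)\Bigr)-\frac4K.
\end{align*}
\end{lemma}

\begin{proof}
Condition on $h$. Let $\Sell$ be the number of units sold. Let $\Sell'$ be the number sold while the signs select $a'$, and $\Buy'$ the number bought while they select $b'$. Total purchases and total sales differ by at most $C$, so the cash earned is at least
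\begin{equation}\label{e:cash}
(a-b)\,\Sell+(\ta-a)\,\Sell'-(\tb-b)\,\Buy'-C.
\end{equation}

\emph{The number of round trips.}
Let $X$ and $Y$ be the random sets of orders that accept the posted bid and the posted ask. By Lemma~\ref{l:stable}, $\Sell\ge N(X,Y)-C$.

If $f$ is a submodular set function, then $\widehat f(x)\ceq\int_0^1f(\{i:x_i>s\})\,\mathrm{d}s$ is convex on the unit cube and agrees with $f$ on its vertices \citep{lovasz1983}. By Jensen's inequality, every random set $A$ with vector of inclusion probabilities $x$ satisfies $\E f(A)\ge\widehat f(x)$. We apply this to $(X,Y^c)$, using Lemma~\ref{l:cut}.

Every order faces the alternative bid with probability $\theta/2$, and the alternative ask with probability $\theta/2$. Its inclusion probabilities therefore depend only on its valuation. Each level set is the response to a constant pair in $\{b,\tb\}\times\{a,\ta\}$. It follows that $\E N(X,Y)\ge CK\,\E F(z^\circ)$, where $z^\circ$ is a random constant pair that uses each alternative price with probability $\theta/2$. It uses both with probability at most $\theta/2$, so
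\begin{equation}\label{e:count}
\frac{\E\,\Sell}{CK}\ge(1-\theta)F(b,a)+\frac\theta2\bigl(F(\tb,a)+F(b,\ta)\bigr)-\theta\bigl|[b,\tb;a,\ta]_F\bigr|-\frac1K.
\end{equation}

\emph{The trades at the alternative prices.}
Consider two reference makers that start from position $0$ and post $(b,a)$ and $(\tb,a)$ throughout the block. Their trades do not depend on the random draws. In each active cell, compare the probe with the reference that has the same bid. By Lemma~\ref{l:stable}, applied to each active cell separately, the expected total number of orders on which their changes of position differ is at most $CK\xi$, where
\[
\xi\ceq\theta\Bigl(\frac1\ell+2m_2\Bigr).
\]
The purchases of each reference differ from its sales by at most $C$. Hence
\[
\Bigl|\frac{\E\,\Buy'}{CK}-\frac\theta2F(\tb,a)\Bigr|\le\xi+\frac1K,\qquad
\Bigl|\frac{\E\,\Sell'}{CK}-\frac\theta4\bigl(F(b,a)+F(\tb,a)\bigr)\Bigr|\le\xi+\frac1K.
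\]
Moreover, $\frac\theta4\bigl(F(b,a)+F(\tb,a)\bigr)$ is within $\theta(m_1+m_2)$ of $\frac\theta2F(b,\ta)$.

Substitute these estimates and \eqref{e:count} into \eqref{e:cash}, and divide by $CK$. The main terms combine into the first line of $g_e$. The errors add up to at most
\[
\theta\bigl|[b,\tb;a,\ta]_F\bigr|+(\delta_1+\delta_2)\Bigl(\xi+\frac1K\Bigr)+\theta\delta_2(m_1+m_2)+\frac2K,
\]
which is covered by the second line.
\end{proof}

For a fixed probe, both $v_e$ and $g_e$ are affine functions on $\cP$.

\subsection{Choosing probes for a reference profile}

Fix $\mu\in\cP$. In this subsection, $\Phi$, $F$, $G$, and $r$ refer to $\mu$ unless stated otherwise. For a node $I$ of either tree and a box $\cB=I\times J$, define
\begin{align*}
w(I)&\ceq\frac1K+(\max I-\min I)+\bigl(\Phi(\max I)-\Phi(\min I)\bigr),\\
\rho(\cB)&\ceq w(I)\,w(J)+[\min I,\max I;\min J,\max J]_G.
\end{align*}
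The weight $\rho$ is monotone under inclusion, and $\rho(I_0\times J_0)>1$. At each depth of a tree, the values of $w$ sum to at most $3$. For each pair of depths, the $G$-masses of the boxes sum to at most $L+1$. Thus, in every tile,
\begin{equation}\label{e:weights}
\sum_{\cB}\rho(\cB)\le(L+1)^2(L+10).
\end{equation}

Let $r^\star\ceq\max_{\cG}r$. For each \emph{level} $k\in\{0,\dots,L\}$, set
\[
\kappa_k\ceq\frac{2^k}K,\qquad \cG_k\ceq\{u\in\cG: r(u)\ge r^\star-16L\kappa_k\}.
\]
Note that $\cG_L=\cG$. Fix a level $k$ and write $\kappa=\kappa_k$. We use three notions for a box $\cB=I\times J$ that meets $\cG_k$.
\begin{itemize}
\item Its \emph{hull} is the smallest rectangle containing $\cG_k\cap\cB$, with the lowest bid replaced by $-1$ if $-1\in I$, and the highest ask replaced by $2$ if $2\in J$. Hulls are monotone under inclusion of boxes.
\item Its \emph{landmarks} are the endpoints of the hulls of the boxes $I'\times J'$ that meet $\cG_k$, where $I'$ is $I$ or a child of $I$, and $J'$ is $J$ or a child of $J$. There are at most $18$ landmark bids and $18$ landmark asks. Each is a phantom or a coordinate of a point of $\cG_k\cap\cB$.
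\item The box is \emph{heavy} if $\rho(\cB)>\kappa$.
\end{itemize}

For each heavy box $\cB$, fix an anchor in $\cG_k\cap\cB$ and create one probe for each pair $(b',a')$ of landmarks. Its rate is $\theta\ceq\kappa/\rho(\cB)$. Its fast quote is the one whose side has the smaller value of $w$; call this value $w_{\min}$. Its parameter $\ell$ is the smallest element of $\{1,2,4,\dots\}$ with $\ell\ge1/w_{\min}$. Then $\ell\le K$ and $\ell w_{\min}\le3$. Probes from different boxes or levels are regarded as distinct.

\begin{lemma}\label{l:cheap}
Every level-$k$ probe $e$ of a box $\cB$ satisfies $v_e(\mu)\le80(L+1)^2\rho(\cB)$ and $g_e(\mu)\ge r^\star-46L\kappa$.
\end{lemma}

\begin{proof}
The first bound follows from $|[e]_G|\le\rho(\cB)$, from $\ell w_{\min}\le3$, and from $1/(\theta K)\le\rho(\cB)$.

For the second, let $(b,a)$ and $(b',a')$ be any two points of $\cG_k\cap\cB$. Expanding $r$ gives
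\begin{align*}
[b,b';a,a']_r={}&(a-b)[b,b';a,a']_F-(a'-a)\bigl(F(b',a')-F(b,a')\bigr)\\
&+(b'-b)\bigl(F(b',a')-F(b',a)\bigr).
\end{align*}
The last two terms have total absolute value at most $w(I)w(J)$. Hence $|[b,b';a,a']_r|\le\rho(\cB)$, and
\begin{equation}\label{e:swap}
r(b',a)=[b,b';a,a']_r+r(b,a)+r(b',a')-r(b,a')\ge r^\star-32L\kappa-\rho(\cB).
\end{equation}
The first line of $g_e(\mu)$ is therefore at least $r^\star-32L\kappa-\theta\rho(\cB)$. In the second line, the expression multiplied by $\theta$ is at most the $G$-mass of $\cB$ plus $9w(I)w(J)$, hence at most $9\rho(\cB)$. Since $\theta\rho(\cB)=\kappa\ge1/K$, we obtain $g_e(\mu)\ge r^\star-32L\kappa-14\kappa$.
\end{proof}

The next lemma bounds the count of a near-optimal pair by the targets of a few probes. The bound is valid for every profile, and it is nearly tight for the reference profile.

\begin{lemma}\label{l:stokes}
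For every $u\in\cG_k$ there are coefficients $\lambda_e(u)$, indexed by the level-$k$ probes in the tile of $u$, such that $|\lambda_e(u)|=\cO(1)$, only $\cO(L^2)$ of them are nonzero, and
\[
F^\nu(u)\le\sum_e\lambda_e(u)[e]_{F^\nu}\quad\text{for all }\nu\in\cP,\qquad\quad
\sum_e\lambda_e(u)[e]_{F^\mu}\le F^\mu(u)+6L\kappa.
\]
\end{lemma}

\begin{proof}
Write $u=(b,a)$, and let $d\le L$ be the depth of the trees of its tile. For $x=(i,j)\in\{0,\dots,d\}^2$, let $\cB_x$ be the box containing $u$ whose sides have depths $i$ and $j$. Let $b_x$ be the lowest bid and $a_x$ the highest ask of its hull. Thus $b_x=-1$ if $i=0$, and $a_x=2$ if $j=0$.

Let $\cH$ be the set of $x\in\{0,\dots,d-1\}^2$ for which $\cB_x$ is heavy. It contains $(0,0)$ and is closed downward. The union of the squares $x+[0,1]^2$, for $x\in\cH$, is thus bounded by the two axes and by a staircase $x_0,\dots,x_s$. The staircase goes from the axis $j=0$ to the axis $i=0$ with steps $(0,1)$ and $(-1,0)$, and $s\le2L$.

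Each $x_l$ is a corner of one of these squares and does not belong to $\cH$. So $\cB_{x_l}$ either is not heavy or has a side reduced to one price. In both cases,
\begin{equation}\label{e:light}
\text{the hull of $\cB_{x_l}$ has $F^\mu$-mass at most $\kappa$.}
\end{equation}

Now let $F=F^\nu$ for an arbitrary $\nu\in\cP$, and define $\omega(x,y)\ceq F(b_x,a_y)-F(b_x,a_x)$. Then
\[
F(b,a_y)-F(b,a_x)=\omega(x,y)+[b_x,b;a_y,a_x]_F.
\]
Sum this identity along the staircase. Since $a_{x_0}=2$ and $b_{x_s}=-1$, we obtain
\begin{equation}\label{e:stair}
F(u)=\sum_{l<s}\omega(x_l,x_{l+1})+\sum_{l<s}[b_{x_l},b;a_{x_{l+1}},a_{x_l}]_F+[b_{x_s},b;a,a_{x_s}]_F.
\end{equation}

\emph{The brackets in \eqref{e:stair}.}
The four prices of the $l$-th bracket lie in the hull of the larger of $\cB_{x_l}$ and $\cB_{x_{l+1}}$. Those of the last bracket lie in the hull of $\cB_{x_s}$. So each bracket is at most the mass of the corresponding hull in absolute value. Replace each bracket by that mass. This turns \eqref{e:stair} into an upper bound on $F(u)$. For $\nu=\mu$, its excess is at most $2(s+1)\kappa\le6L\kappa$, by \eqref{e:light}. Each of these masses is a bracket of landmarks of some $\cB_o$ with $o\in\cH$, because each $x_l$ is a corner of a square $o+[0,1]^2$.

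\emph{The first sum in \eqref{e:stair}.}
For $o\in\cH$, let $x=o+(1,0)$, $y=o+(1,1)$, and $x'=o+(0,1)$, and put
\[
\Omega_o\ceq\omega(x,y)+\omega(y,x')-\omega(x,o)-\omega(o,x').
\]
In $\sum_{o\in\cH}\Omega_o$, the edges shared by two squares cancel. The edges on the axes contribute $0$, since $F$ vanishes at phantoms. Hence $\sum_{o\in\cH}\Omega_o=\sum_{l<s}\omega(x_l,x_{l+1})$.

If every bid in $\Omega_o$ is replaced by $b_o$, the resulting expression telescopes to $0$. Subtracting it from $\Omega_o$ turns each term $\omega(z,z')$ into $[b_o,b_z;a_{z'},a_z]_F$, which is a bracket of landmarks of $\cB_o$.

The upper bound is thus a signed sum of brackets of landmarks, with $\cO(1)$ brackets for each of at most $L^2$ heavy boxes. By additivity, a bracket of landmarks of a box is a signed sum of four brackets based at its anchor. These are targets of probes, and the resulting coefficients do not depend on $\nu$.
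\end{proof}

\subsection{A quoting plan for one block}

\begin{lemma}\label{l:block}
There is an absolute constant $c_1>0$ such that the following holds with $\eta\ceq c_1/(L^7K)$. Given a distribution $p$ on $\cG$, one can compute, in time polynomial in $K$, a randomized quoting plan and estimators $(\hr(u))_{u\in\cG}$ such that, on every block and from every initial position:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|\eta\,\hr(u)|\le1$ for all $u\in\cG$;
\item $\E\,\hr(u)\ge r(u)$ for all $u\in\cG$;
\item $\displaystyle\E\sum_up(u)\bigl(\hr(u)+\eta\,\hr(u)^2\bigr)\le\frac{\E[\text{cash earned in the block}]}{CK}+\cO\Bigl(\frac{L^2}K\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The plan of a reference profile.}
Fix $\mu\in\cP$. The plan of $\mu$ runs at most one probe. A level-$k$ probe $e$, belonging to a box $\cB$ in a tile of width $\alpha$, is run with probability
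\[
\pi(e)\ceq\frac{\alpha\,\rho(\cB)}{c_0L^42^k}.
\]
A box has at most $324$ probes at each level, and the widths sum to $L$. By \eqref{e:weights}, for a large enough absolute constant $c_0$, level $k$ has total probability at most $2^{-k-1}$. With the remaining probability $\pi_0$, the plan posts a maximizer $u^\star$ of $r^\mu$ throughout the block. On a block with profile $\nu$, this earns at least $CK\bigl(r^\nu(u^\star)-2/K\bigr)$, by Lemma~\ref{l:stable}.

For $u=(b,a)\in\cG$, let $k(u)$ be the smallest $k$ with $u\in\cG_k$. Take the coefficients $\lambda_e(u)$ of Lemma~\ref{l:stokes} at that level, and set $\lambda_e(u)\ceq0$ for all other probes. If the probe $e$ is run, let
\[
\hr(u)\ceq(a-b)\,\lambda_e(u)\,\frac{Z_e}{\pi(e)}.
\]
If no probe is run, let $\hr(u)\ceq0$.

Property (ii) holds on every block, by Lemmas~\ref{l:estimate} and~\ref{l:stokes}. Since $a-b\le\alpha$ and $\theta\,\pi(e)=\alpha/(c_0L^4K)$, we have $|\hr(u)|=\cO(L^5K)$. This gives (i) when $c_1$ is small.

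For (iii), define the following affine function of $\nu\in\cP$:
\begin{align*}
\Psi_\mu(\nu)\ceq{}&\sum_{u=(b,a)}p(u)\sum_e\Bigl((a-b)\lambda_e(u)[e]_{F^\nu}+\eta\,(a-b)^2\lambda_e(u)^2\,\frac{v_e(\nu)}{\pi(e)}\Bigr)\\
&-\sum_e\pi(e)\,g_e(\nu)-\pi_0\Bigl(r^\nu(u^\star)-\frac2K\Bigr).
\end{align*}
Suppose the plan of $\mu$ is run on a block with profile $\nu$. By Lemmas~\ref{l:estimate} and~\ref{l:cost}, the left-hand side of (iii) exceeds the normalized expected cash by at most $\Psi_\mu(\nu)$.

\emph{The plan is good when the reference is correct.}
Take $\nu=\mu$, fix $u$, and let $k=k(u)$. By Lemmas~\ref{l:cheap} and~\ref{l:stokes}, the terms of $u$ that contain $\eta$ sum to
\[
\eta\cdot\cO(L^2)\cdot\cO(L^2\cdot L^42^k)=\cO(c_1L\kappa_k).
\]
This is at most $L\kappa_k$ when $c_1$ is small. By Lemma~\ref{l:stokes}, the whole inner sum for $u$ is then at most $r^\mu(u)+7L\kappa_k$. If $k\ge1$, then $u\notin\cG_{k-1}$, so $r^\mu(u)<r^\star-8L\kappa_k$. If $k=0$, then $\kappa_k=1/K$. In both cases the inner sum is at most $r^\star+7L/K$. Using Lemma~\ref{l:cheap} for the second line of $\Psi_\mu$, we get
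\begin{equation}\label{e:diagonal}
\Psi_\mu(\mu)\le\frac{7L}K+\sum_{k=0}^L2^{-k-1}\cdot46L\kappa_k+\frac2K=\cO\Bigl(\frac{L^2}K\Bigr).
\end{equation}

\emph{Removing the reference.}
We use the guarantee of projected online gradient ascent \citep{zinkevich2003}. On a compact convex set of diameter at most $\Delta$, and for affine functions $\psi_1,\dots,\psi_m$ with gradients of norm at most $\Lambda$, its iterates $\mu_j$ satisfy
\[
\max_\nu\frac1m\sum_{j=1}^m\psi_j(\nu)\le\frac1m\sum_{j=1}^m\psi_j(\mu_j)+\frac{\Delta\Lambda}{\sqrt m}.
\]
This holds even if $\psi_j$ depends on $\mu_j$. Run it on $\cP$ with $\psi_j\ceq\Psi_{\mu_j}$. This computation takes place before the block starts and uses no data other than $p$.

The polytope has polynomially many coordinates and constraints. The quantities $\ell$, $1/\theta$, and $1/\pi(e)$ are polynomially bounded in $K$, uniformly in $\mu$, and hence so are $\Delta$ and $\Lambda$. A polynomial number $m$ of iterations therefore makes the last term at most $1/K$. By \eqref{e:diagonal},
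\[
\frac1m\sum_{j=1}^m\Psi_{\mu_j}(\nu)\le\cO\Bigl(\frac{L^2}K\Bigr)\qquad\text{for every }\nu\in\cP.
\]
The final plan draws $j$ uniformly and uses the plan and the estimators of $\mu_j$. It satisfies (iii) by the last display. It satisfies (i) and (ii) because each of its components does.
\end{proof}

\subsection{Conclusion of the proof}

Let $r_i$ be the function $r$ of block $i$. By (i) and the inequality $e^x\le1+x+x^2$ for $|x|\le1$, the usual potential argument for exponential weights gives, for every $u\in\cG$,
\[
\sum_{i=1}^n\hr_i(u)\le\frac{\ln|\cG|}\eta+\sum_{i=1}^n\sum_{u'}p_i(u')\bigl(\hr_i(u')+\eta\,\hr_i(u')^2\bigr).
\]
Take expectations, and apply (ii) and (iii) to each block conditionally on the previous ones. This yields
\begin{equation}\label{e:hedge}
CK\max_{u\in\cG}\sum_{i=1}^nr_i(u)\le\E[U^\circ]+\cO\bigl(QK^2L^8+QnL^2\bigr).
\end{equation}

Now fix $(b,a)\in\cU$, and let $N$ denote the count over all orders. By Lemma~\ref{l:stable}, $U^\circ(b,a)\le(a-b)N(b,a)+2C$. If $a-b\le2/K$, this is at most $2T/K+2C$. Otherwise, round $b$ up and $a$ down to $\Pi$. The resulting pair belongs to $\cG$, its spread is smaller by at most $2/K$, and by (N1) its count is no smaller. Using (N3) at the boundaries between blocks, we obtain in both cases
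\[
U^\circ(b,a)\le CK\max_{u\in\cG}\sum_{i=1}^nr_i(u)+Cn+\frac{2T}K+2C.
\]
Together with \eqref{e:clearing}, \eqref{e:hedge}, and $n\le T/(QK)+1$, this gives
\[
R_T\le\cO\Bigl(QK^2L^8+\frac{TL^2}K+QD\Bigr).
\]
Let $\beta\ceq\log_2(2T/Q)\ge1$, and let $K$ be the smallest power of two that is at least $\max\{2,(T/Q)^{1/3}/\beta^2\}$. Then $L\le2\beta$, and each of the first two terms is $\cO(Q^{1/3}T^{2/3}\beta^4)$. This proves Theorem~\ref{t:upper}. \qed

\section{Proof of Proposition~\ref{p:executed}}\label{a:executed}

We keep the construction of Appendix~\ref{a:upper} and change how a probe is run. With probability $1-\theta$, post the anchor for the whole block and output $Z_e\ceq0$. Otherwise, draw the signs $\sigma$ and $\tau$ once, and post the selected pair $z$ for the whole block, replacing phantoms as before. Let $y\in[0,1]$ be the number of units sold divided by $CK$, or $0$ if $z$ contains a phantom. Output $Z_e\ceq4\sigma\tau y/\theta$.

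Suppose block $i$ contains $D_i$ clearing dates. Applying Lemma~\ref{l:stable} between them gives $|y-F(z)|\le(1+D_i)/K$. Hence
\[
\bigl|\E Z_e-[e]_F\bigr|\le\frac{4(1+D_i)}K,\qquad |Z_e|\le\frac4\theta,\qquad \E Z_e^2\le v_e\ceq\frac{16}\theta.
\]

Inequality \eqref{e:clearing} holds for each realized sequence of quotes, so we can still account for cash without clearing. A constant pair $z$ then earns at least $CK(r(z)-2/K)$ in a block. Let $g_e(\nu)$ be the expectation of $r^\nu$ at the posted pair, minus $2/K$. This function is affine, and \eqref{e:swap} gives $g_e(\mu)\ge r^\star-46L\kappa$ as before.

Since $\theta\,\pi(e)=\alpha/(c_0L^4K)$, the estimators now satisfy $|\hr(u)|=\cO(L^4K)$, and their second-moment terms in $\Psi_\mu$ sum to $\eta\cdot\cO(L^6K)$. The proof of Lemma~\ref{l:block} therefore applies with $\eta\ceq c_1/(L^5K^2)$. The bias of $Z_e$ adds an error $\cO(L^2(1+D_i)/K)$ to (ii) and (iii). Summing over blocks as before gives
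\[
R_T\le\cO\Bigl(QK^3L^6+\frac{TL^2}K+QDL^2\Bigr).
\]
Take $K$ to be the smallest power of two that is at least $\max\{2,(T/Q)^{1/4}\}$. \qed

\section{Proof of Theorem~\ref{t:lower}}\label{a:lower}

We prove the two terms separately. In each case we bound the expected regret on a random instance, which implies the same bound on some deterministic instance.

\subsection{The term \texorpdfstring{$Q^{1/3}T^{2/3}$}{Q 1/3 T 2/3}}

Fix an integer $1\le s\le\min\{Q,T/5\}$, and let
\[
n\ceq\Bigl\lfloor\frac{T-s}{4s}\Bigr\rfloor\ge\frac T{9s},\qquad m\ceq32\lceil n^{1/3}\rceil,\qquad \e\ceq\frac1{8m},\qquad v_j\ceq\frac j{m+j}\quad(j=0,\dots,m).
\]
Let $\Phi_0$ be the distribution with mass $1/4$ at $v_0=0$, mass $2\e$ at each of $v_1,\dots,v_m$, and mass $1/2$ at $3/4$. We identify distributions with their distribution functions. Then $(1-x)\Phi_0(x)\le1/4$ on $[0,1]$, with equality at every $v_j$. For $k=1,\dots,m-1$, obtain $\Phi_k$ from $\Phi_0$ by moving mass $\e$ from $v_{k+1}$ to $v_k$. Thus $\Phi_k=\Phi_0+\e$ on $[v_k,v_{k+1})$, and $\Phi_k=\Phi_0$ elsewhere.

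For $k\in\{0,\dots,m-1\}$, instance $k$ is defined as follows. All takers have size $s$. A first taker has valuation $1$, and is followed by $n$ independent episodes of four takers:
\begin{itemize}[noitemsep]
\item the first valuation is drawn from $\Phi_0$, and the episode is called \emph{live} if it equals $0$;
\item the second is drawn from $\Phi_k$ if the episode is live, and from $\Phi_0$ otherwise;
\item the third and the fourth are equal to $1$.
\end{itemize}
The only clearing is at the end, at price $1$. Each unit bought at price $B$ therefore contributes $1-B$ to the final cash, and each unit sold at price $A$ contributes $-(1-A)$.

\paragraph{The benchmark.}
Consider a pair $(v_j,a)$ with $3/4\le a<1$. It sells only to takers with valuation $1$. By induction, it starts each episode at a position $q\le-s$, so none of its purchases is blocked. Letting $a\uparrow1$, the expected benchmark is at least $sn/2$ in instance $0$, and at least $sn\bigl(\frac12+\frac14(1-v_k)\e\bigr)$ in instance $k\ge1$.

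\paragraph{The algorithm.}
We help the algorithm by revealing the first valuation of each episode at the end of its round. Let $N_k$ be the number of live episodes in which the second taker faces a bid in $[v_k,v_{k+1})$. Let $P$ be the number of live episodes in which the second taker faces an ask below $3/4$.

In a live episode, the first taker accepts any bid. The maker then has position at least $-Q+s$. So an ask below $3/4$ sells $s$ units to the second taker with probability at least $1/2$, at a loss of at least $1/4$ each. Takers with valuation $1$ yield no gain. Writing $R^k$ and $\E_k$ for the expected regret and the expectation in instance $k$, we obtain
\begin{equation}\label{e:regrets}
R^0\ge\frac s8\,\E_0P,\qquad R^k\ge\frac{s\e}2\Bigl(\frac n4-\E_kN_k\Bigr)\quad(k\ge1).
\end{equation}
The second inequality uses $v_k\le1/2$ and $\E_kN_k\le n/4$.

Let $\mathrm{KL}_k$ be the Kullback--Leibler divergence from the law of the algorithm's seed and observations in instance $0$ to their law in instance $k$. In the chain rule, only second takers of live episodes contribute, and only when a quote lies in $[v_k,v_{k+1})$. We bound each contribution by the $\chi^2$ divergence.
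\begin{itemize}
\item If the ask is at least $3/4$, the observation is a Bernoulli variable. Its two means lie in $[1/4,1/2]$ and differ by $\e$, so the contribution is at most $6\e^2$. At most one $k$ is affected.
\item Otherwise, by data processing, the contribution is at most $\chi^2(\Phi_0\|\Phi_k)=\frac{\e^2}{3\e}+\frac{\e^2}\e\le2\e$. At most two values of $k$ are affected.
\end{itemize}
Hence $\sum_{k\ge1}\mathrm{KL}_k\le6\e^2n+4\e\,\E_0P$.

If $\E_0P\ge m^2/100$, then \eqref{e:regrets} gives $R^0\ge sn^{2/3}$. Otherwise $\sum_k\mathrm{KL}_k\le m/199$. Since $\sum_kN_k\le n$, the inequalities of Pinsker and Jensen give
\[
\frac1{m-1}\sum_{k=1}^{m-1}\E_kN_k\le\frac n{m-1}+n\sqrt{\frac{m}{398(m-1)}}\le\frac n8.
\]
By \eqref{e:regrets}, some $k$ then has $R^k\ge s\e n/16\ge sn^{2/3}/8192$.

In both cases, the regret is $\Omega(s^{1/3}T^{2/3})$. The choice $s=1$ gives $\Omega(T^{2/3})$ with unit sizes. The choice $s=\min\{Q,\lfloor T/5\rfloor\}\ge Q/9$ gives $\Omega(Q^{1/3}T^{2/3})$.

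\subsection{The term \texorpdfstring{$QD$}{QD}}

This part adapts the linear lower bound of \citet{cesa2025market}.

\begin{lemma}\label{l:needle}
Fix an algorithm and $\gamma\in(0,1/8)$. There are $\frac12<c<d<\frac12+\gamma$ and a set of \emph{good} seeds, of probability at least $1-\gamma$, with the following property. With a good seed, the algorithm posts no price in $[c,d]$ on any instance with unit sizes and market prices in $\{0,\frac12,1\}$.
\end{lemma}

\begin{proof}
On such instances there are finitely many possible observation histories. For each seed, the algorithm can therefore post at most $H$ distinct prices, where $H$ depends only on $T$. Take $\lceil H/\gamma\rceil$ disjoint nondegenerate closed subintervals of $(\frac12,\frac12+\gamma)$. One of them contains such a price with probability at most $\gamma$.
\end{proof}

Take $c$ and $d$ from the lemma. The instance has $D'\ceq\min\{D,\lfloor T/Q\rfloor\}$ days, each consisting of $Q$ unit takers followed by a clearing. Each day, an independent fair coin decides between two cases: all valuations are $c$ and the market price is $1$, or all valuations are $d$ and the market price is $0$.

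The pair $(c,c)$ earns at least $Q(\frac12-\gamma)$ every day. With a good seed, the algorithm's trades during a day do not depend on that day's coin. It buys only above $\frac12$ and sells only below $\frac12+\gamma$, while the market price has mean $\frac12$. It therefore earns at most $\gamma T$ in expectation. With any other seed, it earns at most $T$.

The expected regret is thus at least $QD'/2-3\gamma T$. Since $QD'\ge\frac12\min\{QD,T\}$, this is at least $\frac15\min\{QD,T\}$ for small $\gamma$. Taking the larger of the bounds from the two subsections proves Theorem~\ref{t:lower}. \qed

\section{Proof of Theorem~\ref{t:skew}}\label{a:skew}

Take $c$ and $d$ from Lemma~\ref{l:needle}. The instance consists of $\lfloor T/3\rfloor$ episodes of unit takers, followed by a single clearing at price $\frac12$. In each episode, an independent fair coin selects the sequence of valuations $(c,\frac34)$ or the sequence $(d,1,c)$.

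Consider the skewed strategy that bids $c$, asks $\frac34-\gamma$ when $q>0$, and asks $1-\gamma$ otherwise. It starts and ends each episode at $q=0$. On the first sequence, it buys at $c$ and then sells at $\frac34-\gamma$. On the second, it does not trade with the first taker, sells at $1-\gamma$, and buys back at $c$. It earns at least $\frac38-2\gamma$ per episode in expectation.

For the algorithm, value each trade against the final price $\frac12$. A taker with valuation $c$ or $d$ yields at most $\gamma$. With a good seed, the quotes offered to the second taker do not depend on the coin of the episode. Buying from this taker loses money. An ask below $\frac34$ yields at most $\frac14$. Any other ask is accepted with probability at most $\frac12$, and then yields at most $\frac12$. So the algorithm earns at most $\frac14+2\gamma$ per episode in expectation. With any other seed, it earns at most $T$ in total.

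The expected difference between the two is at least $\lfloor T/3\rfloor(\frac18-4\gamma)-\gamma T$. For small $\gamma$, this is at least $\frac19\lfloor T/3\rfloor$. Some realization of the coins gives the required instance. \qed

\end{document}
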